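\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\title{The Order of Graph Energy in Terms of\\ the Independence and Clique Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ with energy $\E(G)$, independence number
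$\alpha(G)$, and clique number $\omega(G)\ge2$. We prove that
\[
   \E(G)\ge c\,n\,\frac{\log\bigl(n/\alpha(G)\bigr)}{\log\omega(G)}
\]
for an absolute constant $c>0$. Together with the inequality
$\E(G)\ge2(n-\alpha(G))$ of Kumar and Pragada, this determines, up to an
absolute constant factor, the least energy per vertex compatible with given
bounds on the clique number and the independence ratio. For triangle-free
graphs we obtain the explicit bound $\E(G)\ge\frac12n\log(n/\alpha(G))$.
The proof also shows that the fractional chromatic number is at most
$\omega(G)^{O(\gamma)}$, where $\gamma$ is the factorization norm of the
adjacency matrix.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple, and logarithms are natural. The order,
independence number, and clique number of a graph $G$ are denoted by $n$,
$\alpha(G)$, and $\omega(G)$. If $A$ is the adjacency matrix of $G$ and
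$|A|=(A^2)^{1/2}$, the \emph{energy} of $G$ \cite{Gutman} and the
\emph{energy of a vertex} $x$ \cite{Arizmendi} are
\[
   \E(G):=\tr|A|,\qquad \E_G(x):=|A|_{xx}.
\]
Thus $\E(G)$ is both the sum of the absolute eigenvalues and the sum of the
vertex energies.

A conjecture of Fajtlowicz from the 1980s, listed in \cite{AH}, asserted that
\begin{equation}\label{eq:KP}
   \E(G)\ge2\bigl(n-\alpha(G)\bigr).
\end{equation}
Abiad, Coutinho, Juliano, and Reijnders \cite{Abiad} approached it by
semidefinite programming, and Kumar and Pragada \cite{KP} proved it in 2026.
Mojallal \cite{Mojallal} then found all graphs for which it is tight; the
balanced complete multipartite graphs are among them. Samanta, Deepshikha, and
Das \cite{SDD} extended both results to signed graphs.

Inequality \eqref{eq:KP} says that small energy forces a large independent set,
but only in a narrow range. Its right side is less than $2n$, so it gives no
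information on $\alpha(G)$ once $\E(G)\ge2n$. Complete graphs show that this is
unavoidable for a bound involving only $n$ and $\alpha(G)$. It is natural to
ask whether large cliques are the only obstruction, and how much energy a graph
must have when its cliques and its independent sets are both small.

The closest earlier results in this range concern Boolean matrices. Balla,
Hambardzumyan, and Tomon \cite{BHT} proved that an $n\times n$ Boolean matrix
of trace norm at most $\gamma n$ has a constant submatrix with
$2^{-O(\gamma^3)}n$ rows and columns. Beke, Goh, Hatami, Jaffe, and Naylor
\cite{BGHJN} proved that a Boolean matrix of factorization norm at most
$\gamma$ is a signed sum of $2^{O(\gamma^4)}$ blow-ups of identity matrices.
A zero submatrix is far weaker than an independent set, for which the rows and
the columns must be the same. We know of no earlier quantitative bound on the
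independence ratio in terms of $\omega(G)$ and $\E(G)/n$ for $\E(G)\ge2n$.

Our main result gives the optimal bound, up to a constant factor in the
exponent.

\begin{theorem}[Energy, independent sets, and cliques]\label{thm:main}
There is an absolute constant $C_0$ such that every graph $G$ of order $n$ with
at least one edge satisfies
\[
   \alpha(G)\ge\sum_{x\in V(G)}\omega(G)^{-C_0\E_G(x)}.
\]
Consequently,
\[
   \E(G)\ge\frac{n}{C_0}\cdot
   \frac{\log\bigl(n/\alpha(G)\bigr)}{\log\omega(G)}.
\]
\end{theorem}

The constant $C_0$ produced by the proof is very large. For triangle-free
graphs a shorter argument gives a constant that is within a factor of $3$ of
the best possible.

\begin{theorem}[Triangle-free graphs]\label{thm:triangle}
If $G$ is triangle-free, then $\alpha(G)\ge\sum_xe^{-2\E_G(x)}$. Consequently,
$\E(G)\ge\frac12n\log(n/\alpha(G))$.
\end{theorem}

The matching examples are random superpositions of complete multipartite
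graphs. They give the following answer to the question above.

\begin{theorem}[Order of the minimum energy]\label{thm:order}
For an integer $r\ge2$ and a real $R\ge2$, let $e(r,R)$ be the infimum of
$\E(G)/n$ over all graphs with $\omega(G)\le r$ and $\alpha(G)\le n/R$. Then
\[
   \frac1{1+C_0}\Bigl(1+\frac{\log R}{\log r}\Bigr)
   \le e(r,R)\le2\Bigl(1+\frac{\log R}{\log r}\Bigr).
\]
\end{theorem}

As in \cite{Abiad,KP,Mojallal}, we write $A$ as a difference of two Gram
matrices, so that each vertex $x$ receives a vector $w_x$. We maximize
$\sum_xe^{-\beta|w_x|^2}$ over all such representations of all induced
subgraphs. The aim is to show that, when $\beta$ is a large multiple of
$\log\omega(G)$, all vectors of an optimal representation vanish, so that its
vertex set is independent. If they do not vanish, an extremal choice of scale
gives a set of vertices whose vectors have a substantial component in a
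subspace of dimension $\omega(G)^{O(1)}$. On this set we solve a second
variational problem. The second moment matrix of the resulting distribution
changes very little under reweighting. Since $A$ has entries $0$ and $1$, this
forces almost all pairs to be adjacent or almost all pairs to be nonadjacent.
The clique number excludes the first alternative, and the optimality of the
representation excludes the second.

Several ingredients have precedents. Maximizing a Gaussian sum over linear
changes of coordinates is central to the reverse Minkowski theorem \cite{RSD}.
The fact that $A$ equals its entrywise square is used for spectral estimates in
\cite{RST,JMTZ}. The minimization in Section~\ref{sec:large} is an entropy form
of the density decrement used in \cite{Lovett,ST,BHT}.

Section~2 introduces optimal representations, and Section~3 settles the
triangle-free case. Section~4 finds the scale at which the general argument
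takes place, Section~5 converts optimality into two entropy inequalities, and
Section~6 treats the second variational problem. Section~7 constructs the
examples. The three theorems are deduced in Section~8, and Section~9 gives an
application to fractional coloring.

\section{Preliminaries and optimal representations}

We write $|w|$ for the Euclidean norm of a vector, and $\|M\|$ and $\|M\|_F$
for the operator and Frobenius norms of a matrix. The relation $M\preceq M'$
means that $M'-M$ is positive semidefinite. Projections are orthogonal, and
$\Pi^\perp=I-\Pi$. The relative entropy of probability distributions is
$D(\nu\|\rho)=\sum_x\nu(x)\log(\nu(x)/\rho(x))$. The letter $C$ denotes a
positive absolute constant that may change from one occurrence to the next.

In Sections~2--6, $G$ is a fixed graph with $\omega:=\omega(G)\ge2$, each
vertex $x$ has a weight $a_x>0$, and $\beta\ge2$.

\begin{definition}\label{def:rep}
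A \emph{representation} of a set $U\subseteq V(G)$ consists of a real symmetric
$d\times d$ matrix $J$ with $J^2=I$ and vectors $w_x\in\mathbb R^d$ such that
\[
   A_{xy}=[w_x,w_y]:=\langle w_x,Jw_y\rangle\qquad(x,y\in U).
\]
Its \emph{value} is $\sum_{x\in U}a_xe^{-\beta|w_x|^2}$. It is \emph{optimal}
if its value is maximum among all representations of all subsets of $V(G)$.
\end{definition}

Splitting the vectors along the two eigenspaces of $J$ gives Gram matrices
$P,Q$ with $P-Q=A[U]$ and $|w_x|^2=P_{xx}+Q_{xx}$. Conversely, any two positive
semidefinite matrices with $P-Q=A[U]$ give a representation. The positive and
negative spectral parts of $A$ give a representation of $V(G)$ with
\begin{equation}\label{eq:spectral}
   |w_x|^2=\E_G(x).
\end{equation}

An optimal representation exists. Indeed, take a maximizing sequence with $U$
fixed. After passing to a subsequence, each $|w_x|$ converges in $[0,\infty]$,
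and $P$ and $Q$ converge on the set of vertices for which this limit is finite.
The limits give an optimal representation of that set.

Call a symmetric matrix \emph{even} if it commutes with $J$, and \emph{odd} if
it anticommutes with $J$. The even and odd matrices are orthogonal complements
for the trace inner product. Every function of an even matrix is even, and an
odd function of an odd matrix is odd. In particular,
\begin{equation}\label{eq:cosh}
   \tr(Me^{Z})=\tr(M\cosh Z)\qquad(M\text{ even},\ Z\text{ odd}).
\end{equation}
The group $\cG=\{T:T^\T JT=J\}$ maps representations to representations. It
contains $e^Z$ for odd $Z$ and is closed under transposition. If $T\in\cG$,
then $JT^\T TJ=(T^\T T)^{-1}$, so $T^\T T=e^Z$ with $Z$ odd; the same holds for
$TT^\T$.

Fix an optimal representation. Let $\mu$ be any positive multiple of the measure
on $U$ with masses $a_xe^{-\beta|w_x|^2}$, and put
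\[
   S_X:=\int_Xww^\T\,d\mu\quad(X\subseteq U),\qquad S:=S_U.
\]

\begin{lemma}[Optimality conditions]\label{lem:opt}
The matrix $S$ is even. For odd $Z$, put
$g_Z(x)=\langle w_x,(I-e^Z)w_x\rangle$. Then
\begin{align}
   \beta\int\langle w,Zw\rangle^2\,d\mu&\le\tr(SZ^2),\label{eq:second}\\
   \int\bigl(e^{\beta g_Z}-1-\beta g_Z\bigr)\,d\mu&\le\beta\tr(SZ^2)
   \qquad\text{if }\|Z\|\le1.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Comparison with the representation $e^{Z/2}w_x$ gives
$\int(e^{\beta g_Z}-1)\,d\mu\le0$. Replace $Z$ by $tZ$ and expand at $t=0$.
The linear term gives $\tr(SZ)=0$ for all odd $Z$, so $S$ is even. The
quadratic term gives \eqref{eq:second}. Finally, if $\|Z\|\le1$, then
$-\int g_Z\,d\mu=\tr S(\cosh Z-I)\le\tr(SZ^2)$, which gives \eqref{eq:global}.
\end{proof}

\section{The triangle-free case}

For triangle-free graphs, condition \eqref{eq:second} is enough.

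\begin{proposition}\label{prop:triangle}
If $G$ is triangle-free and $\beta=2$, then all vectors of an optimal
representation are zero.
\end{proposition}

\begin{proof}
Choose coordinates in which $S=\operatorname{diag}(\sigma_i)$ and
$J=\operatorname{diag}(\epsilon_i)$. Discard the coordinates with $\sigma_i=0$,
on which all the vectors vanish. Let $f_i(x)$ be the $i$th coordinate of $w_x$,
and put
\[
   t_{ijk}=\int f_if_jf_k\,d\mu,\qquad
   Q_k=\sum_{i,j:\ \epsilon_i\ne\epsilon_j}\frac{t_{ijk}^2}{\sigma_i+\sigma_j}.
\]
For fixed $k$, let $Z$ be the odd matrix with entries
$t_{ijk}/(\sigma_i+\sigma_j)$ in the positions with $\epsilon_i\ne\epsilon_j$.
Then $\int f_k\langle w,Zw\rangle\,d\mu=Q_k$ and $\tr(SZ^2)=Q_k/2$.
By Cauchy--Schwarz and \eqref{eq:second}, $Q_k\le\sigma_k/4$.

Integrating $A_{xy}=A_{xy}^2$ against $f_k(x)f_k(y)$ gives
$\epsilon_k\sigma_k^2=\sum_{i,j}\epsilon_i\epsilon_jt_{ijk}^2$. Also,
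$\tr(JS)^3$ is a weighted count of triangles and hence is zero. Thus
$\sum\sigma_k^3$ has the same value $N$ over the indices of either sign. Put
$(b_k,h_k)=(-2,2)$ if $\epsilon_k=1$, and $(b_k,h_k)=(5,9)$ if $\epsilon_k=-1$.
We claim that
\begin{equation}\label{eq:triples}
   3N=\sum_{i,j,k}\epsilon_i\epsilon_j\epsilon_k\,b_k\sigma_k\,t_{ijk}^2
   \le\sum_kh_k\sigma_k^2Q_k\le\frac{11}4N.
\end{equation}
Only the first inequality needs proof. As $t_{ijk}$ is symmetric, we may compare
the coefficients of $t_{ijk}^2$ after summing over cyclic shifts of $(i,j,k)$.
If the three signs agree, the left coefficient is negative and the right one is
zero. Otherwise, let $p,q$ be the values of $\sigma$ at the two indices of equal
sign, let $a$ be the third value, and put $u=p+q$. Then
\[
   \Phi:=\frac{p^2}{a+q}+\frac{q^2}{a+p}\ge\frac{u^2}{u+2a}.
\]
If the repeated sign is negative, we need $5u-2a\le9\Phi$, which follows from
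$9u^2-(5u-2a)(u+2a)=4(u-a)^2$. If it is positive, we need $2u-5a\le2\Phi$, which
follows from $\Phi\ge u-2a$. This proves \eqref{eq:triples}. Hence $N=0$ and
$S=0$.
\end{proof}

\section{The natural scale of an optimal representation}

In Sections~4--6 we suppose that some $w_x$ is nonzero. We normalize $\mu$ so
that
\begin{equation}\label{eq:norm}
   \max_{\Pi\ne0}\ (\rank\Pi)^{-3/2}
   \int\bigl(|\Pi w|^4+|\Pi w|^{64}\bigr)\,d\mu=1,
\end{equation}
where the maximum is over projections. Note that $\mu(U)$ need not be $1$.
H\"older's inequality gives
\begin{equation}\label{eq:kyfan}
   \tr(\Pi S_X)\le\mu(X)^{31/32}(\rank\Pi)^{3/64}.
\end{equation}
In particular, the $j$th largest eigenvalue of $S_X$ is at most
$\mu(X)^{31/32}j^{-7/8}$.

\begin{lemma}[Small-set estimate]\label{lem:small}
For every $X\subseteq U$,
\[
   S_XSS_X\preceq C\mu(X)^{1/2}S_X
   \qquad\text{and}\qquad
   \|S_X\|\le C\mu(X)^{1/4}.
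\]
\end{lemma}

\begin{proof}
Put $m=\mu(X)$ and $(\cA f)(y)=\int A_{xy}f(x)\,d\mu(x)$, and let $\|\cdot\|_2$
be the norm of $L^2(\mu)$. We first prove that
\begin{equation}\label{eq:indicator}
   \|\cA\one_X\|_2\le Cm^{3/4}.
\end{equation}
For $k\ge0$, let $\Pi$ project onto $k$ leading eigenvectors of $S_X$, with
$\Pi=I$ if $k\ge d$, and put
\[
   r_k(y)=\int_X[\Pi^\perp w_x,w_y]^2\,d\mu(x)
   =\langle w_y,J\Pi^\perp S_X\Pi^\perp Jw_y\rangle.
\]
Group the remaining eigenvalues of $S_X$ into blocks with indices in
$[\ell,2\ell)$, where $\ell=2^i(k+1)$ and $i\ge0$. By \eqref{eq:kyfan} and
\eqref{eq:norm}, one block contributes at most $m^{31/32}\ell^{-7/8}\ell^{3/4}$
to $\|r_k\|_2$. Hence
\begin{equation}\label{eq:tail}
   \|r_k\|_2\le Cm^{31/32}(k+1)^{-1/8}.
\end{equation}
Since $A_{xy}=A_{xy}^2$, we have $r_0=\cA\one_X$. This proves
\eqref{eq:indicator} for $m\le6$.

For $m>6$, take $k=\lceil m^2\rceil$. Let $B$ be the set of vertices at which
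$|\Pi w|^2$ or $|\Pi Jw|^2$ exceeds $m^{1/8}$. Applying \eqref{eq:norm} to
$\Pi$ and $J\Pi J$ gives $\mu(B)\le2k^{3/2}m^{-4}\le6/m$. Thus
$\|\cA\one_{X\cap B}\|_2\le C$, and
$\|\one_B\cA\one_X\|_2\le m\mu(B)^{1/2}\le Cm^{1/2}$. For $x,y\notin B$ we use
\[
   A_{xy}\le16[\Pi w_x,w_y]^4+4[\Pi^\perp w_x,w_y]^2.
\]
By the rank-one case of \eqref{eq:norm}, the kernel $[\Pi w_x,w_y]^4$ on
$U\setminus B$ has all row and column integrals at most $m^{1/4}$. Its operator
norm is therefore at most $m^{1/4}$, and the first term contributes at most
$16m^{3/4}$. By \eqref{eq:tail}, the second contributes at most $Cm^{3/4}$.
This proves \eqref{eq:indicator}.

If $f$ is supported on $X$ and $\|f\|_2=1$, then \eqref{eq:indicator}, applied
to the level sets of $|f|$, gives
\[
   \|\cA f\|_2\le C\int_0^\infty\min\{m,u^{-2}\}^{3/4}\,du\le Cm^{1/4}.
\]
Now let $f=\one_X\langle z,w\rangle$ for a vector $z$. Then
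$\|f\|_2^2=\lang z,S_Xz\rangle$ and, since $S$ is even,
$\|\cA f\|_2^2=\langle z,S_XSS_Xz\rangle$. The first assertion follows by
homogeneity, and the second follows from it because $S_X\preceq S$.
\end{proof}

\begin{lemma}[A heavy set]\label{lem:heavy}
There are an absolute constant $c_0\in(0,1]$, a number $\tau\ge c_0$, and a
projection $\Pi_0$ of rank at most $(\tau/c_0)^{192}$ such that the set
$X_0=\{x:|\Pi_0w_x|^2\ge\tau\}$ satisfies $\mu(X_0)\ge\tau^{-33}/C$.
\end{lemma}

\begin{proof}
Let $\Pi_0$ attain the maximum in \eqref{eq:norm}, let $k$ be its rank, and put
$m(u)=\mu\{|\Pi_0w|^2\ge u\}$. Lemma~\ref{lem:small} gives
$u\,m(u)/k\le Cm(u)^{1/4}$, that is, $m(u)\le C(k/u)^{4/3}$. Moreover,
\[
   k^{3/2}=\int_0^\infty(2u+32u^{31})\,m(u)\,du.
\]
The range $u\le c_0k^{1/192}$ contributes at most $Cc_0^{2/3}k^{4/3+1/6}$,
which is at most $k^{3/2}/2$ for a small absolute $c_0$. The remaining range
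thus contributes at least $1/2$. Since
$\int_{c_0}^\infty(2u+32u^{31})u^{-33}\,du\le C$, some $\tau\ge c_0k^{1/192}$
has $m(\tau)\ge\tau^{-33}/C$.
\end{proof}

\section{Local consequences of optimality}

For an odd matrix $Y$, put $\varphi_Y(x)=\langle w_x,(Y-Y^2)w_x\rangle$.
For nonempty $X\subseteq U$, let $\Ex_X$ denote the $\mu$-average over $X$, and
put $m_X=\min\{1,\mu(X)\}$.

\begin{lemma}[Odd quadratic forms]\label{lem:odd}
If $Y$ is odd, $\|Y\|\le1$, and $X$ is nonempty, then
\[
   \beta\,\Ex_X\varphi_Y\le C\log R,
   \qquad\text{where }R=\beta(1+\|Y\|_F)/m_X.
\]
\end{lemma}

\begin{proof}
Put $M=S_X/\mu(X)$ and $\widetilde M=M+JMJ$. The matrix $\widetilde M$ is even,
and by \eqref{eq:kyfan} its decreasingly ordered eigenvalues satisfy
$\lambda_j\le2Rj^{-7/8}$. Let $\Pi$ be its spectral projection for
$[R^{-16},\infty)$. Then $\Pi$ is even and has rank at most $R^C$.

We first bound $\tr(S\Pi)$. Lemma~\ref{lem:small} gives $MSM\preceq CRM$. If
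$z$ is a unit eigenvector of $\widetilde M$ with eigenvalue $\lambda$, then
$\lambda z=Mz+JMJz$. As $S$ is even,
\[
   \lambda^2\langle z,Sz\rangle
   \le2\langle z,MSMz\rangle+2\langle Jz,MSMJz\rangle\le CR\lambda.
\]
Summing over an eigenbasis of the range of $\Pi$ gives $\tr(S\Pi)\le R^C$.

Next, $\|\widetilde M\|_F\le CR$ and
$\|\Pi^\perp\widetilde M\Pi^\perp\|_F^2\le R^{-8}\sum_j\lambda_j^{3/2}\le CR^{-6}$.
Since $0\preceq M\preceq\widetilde M$,
\[
   \|\Pi^\perp M\|_F^2=\tr\bigl(M^{1/2}\Pi^\perp M^{1/2}M\bigr)
   \le\|\Pi^\perp M\Pi^\perp\|_F\,\|M\|_F\le CR^{-2}.
\]
Thus $\|M-\Pi M\Pi\|_F\le C/R$. Let $Z=-\Pi Y\Pi$. This matrix is odd,
$Z^2\preceq\Pi$, and $I-e^Z\succeq-Z-Z^2\succeq\Pi(Y-Y^2)\Pi$. Therefore
\[
   u:=\beta\,\Ex_Xg_Z\ge\beta\tr\bigl(\Pi M\Pi(Y-Y^2)\bigr)
   \ge\beta\,\Ex_X\varphi_Y-C.
\]
The function $e^u-1-u$ is nonnegative and convex. Hence \eqref{eq:global} and
Jensen's inequality give $\mu(X)(e^u-1-u)\le\beta R^C$, and so $u\le C\log R$.
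\end{proof}

The clique number now makes its first appearance.

\begin{lemma}[Projections]\label{lem:proj}
Let $\Pi$ be a projection of rank $k$, and let $u\ge1$. If $|\Pi w|^2\ge u$ on a
nonempty set $X$, then
\[
   \beta u\le C\bigl(\log(\beta/m_X)+\omega\log(2k)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(100k)$. If two independent $\mu$-random vertices of $X$ are
adjacent with probability greater than $\delta$, replace $X$ by the
neighborhood in $X$ of a suitable vertex of $X$, keeping at least a fraction
$\delta$ of the measure. The chosen vertices form a clique, so this happens
fewer than $\omega$ times. We obtain $X'\subseteq X$ with
$\mu(X')\ge\delta^\omega\mu(X)$ such that $M=S_{X'}/\mu(X')$ satisfies
\[
   \tr(MJMJ)=\Ex_{x,y\in X'}A_{xy}^2\le\delta.
\]
Among $k$ leading eigenvectors of $M$, keep those with eigenvalue at least
$1/(2k)$. Let $\Pi_1$ project onto their span, and put $\Pi_2=J\Pi_1J$. Then
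$\tr(\Pi_1M)\ge u-1/2\ge u/2$. Also $\Pi_1\preceq2kM$, so
$\tr(\Pi_2M)\le1/50$. The odd matrix $Y=(\Pi_1-\Pi_2)/4$ satisfies
$Y^2\preceq(\Pi_1+\Pi_2)/8$ and $\|Y\|_F\le\sqrt k$. Thus
$\Ex_{X'}\varphi_Y\ge u/16-3/400\ge u/20$, and Lemma~\ref{lem:odd} completes
the proof.
\end{proof}

\begin{proposition}[Entropy inequalities]\label{prop:local}
There is a probability distribution $\rho$ on $U$ with the following
properties, in which $\nu$ is any distribution on the support of $\rho$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some projection $\Pi_0$ of rank at most $\omega^C$ has
$\Ex_\rho|\Pi_0w|^2\ge c_0$.
\item For every odd $Y$ with $\|Y\|\le1$,
\[
   \Ex_\nu\varphi_Y\le\frac C\beta
   \bigl(D(\nu\|\rho)+\log(\omega\beta)+\log(1+\|Y\|_F)\bigr).
\]
\item For every projection $\Pi$ of rank $k\ge1$,
\[
   \Ex_\nu|\Pi w|^2\le1+\frac C\beta
   \bigl(D(\nu\|\rho)+\log\beta+\omega\log(2k)\bigr).
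\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\tau$, $\Pi_0$, and $X_0$ from Lemma~\ref{lem:heavy}. If $\tau\ge2$,
Lemma~\ref{lem:proj} gives $\tau\le C\omega\log\tau$. In all cases, therefore,
$\tau\le C\omega^2$. It follows that $\rank\Pi_0\le\omega^C$ and
$\mu(X_0)\ge\omega^{-C}$. Let $\rho$ be $\mu$ conditioned on $X_0$. Then (i)
holds, and $\rho(X)\le\omega^Cm_X$ for every nonempty $X$. Applying
Lemmas~\ref{lem:odd} and~\ref{lem:proj} to level sets gives, for $u>0$,
\begin{align*}
   \rho\{\varphi_Y\ge u\}&\le\omega^C\beta(1+\|Y\|_F)\,e^{-\beta u/C},\\
   \rho\{|\Pi w|^2-1\ge u\}&\le\omega^C\beta(2k)^\omega\,e^{-\beta u/C}.
\end{align*}
In general, if $\rho\{f\ge u\}\le Be^{-bu}$ for all $u>0$, then
$\Ex_\rho e^{bf/2}\le1+B$. The Gibbs inequality
$\Ex_\nu g\le D(\nu\|\rho)+\log\Ex_\rho e^g$ then gives
$\Ex_\nu f\le\frac2b(D(\nu\|\rho)+\log(1+B))$. This proves (ii) and (iii).
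\end{proof}

\section{Rigidity of a locally optimal distribution}

Let $\varepsilon>0$ be a sufficiently small absolute constant, and let $K$ be
sufficiently large in terms of $\varepsilon$. The constants denoted by $C$
depend on neither. From now on,
\[
   L=K\log\omega,\qquad\theta=1/L,\qquad\beta=KL.
\]
We show that Proposition~\ref{prop:local} is impossible for this value of
$\beta$. All distributions in this section are supported on the support of
$\rho$.

\subsection{The functional}

For a distribution $\nu$, a matrix $T\in\cG$, and $s\in[e^{-L},e^{-L/2}]$, put
\[
   M_\nu=\Ex_\nu ww^\T,\qquad
   \Sigma=T(M_\nu+sI)T^\T,\qquad
   \Sigma_0=sTT^\T,\qquad
   \Gamma=\tr(M_\nu+sI)-\tr\Sigma.
\]
The function $\psi(x)=(L-1)x-Ls^\theta x^{1-\theta}+s$ is convex on
$(0,\infty)$, with minimum $\psi(s)=0$. From
$(s/x)^\theta\ge1-\theta\log(x/s)$ we get $\psi(x)\le x\log(x/s)-x+s$. Together
with $\psi'\le L$, this gives
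\begin{equation}\label{eq:psi}
   \psi(x)\le(x-s)^2/s\quad(x>0),\qquad\psi(x)\le L(x-s)\quad(x\ge s).
\end{equation}
Define
\begin{align}
   F(\nu,T,s)&=\tr\psi(\Sigma)+(L-1)\Gamma-\varepsilon^3D(\nu\|\rho)
   \label{eq:F}\\
   &=(L-1)\tr M_\nu-Ls^\theta\tr\Sigma^{1-\theta}+Lsd
   -\varepsilon^3D(\nu\|\rho).\label{eq:F2}
\end{align}
By \eqref{eq:F2}, $F\to-\infty$ uniformly as $\|T\|\to\infty$. We may thus fix
$(\nu,T,s)$ maximizing $s^\varepsilon F$. From now on, $F$, $\Sigma$,
$\Sigma_0$, $\Gamma$, and $D:=D(\nu\|\rho)$ refer to this maximizer, and
$\sigma_1\ge\sigma_2\ge\cdots$ are the eigenvalues of $\Sigma$.

For a lower bound, consider the point $(\rho,I,e^{-L/2})$, where the last two
terms of \eqref{eq:F} vanish. With $k=\rank\Pi_0$, the $k$ largest eigenvalues
of $M_\rho$ have mean at least $c_0/k\ge e^{-L/4}$. At this point
$\psi(x)\ge Lx(1-\theta-e^{-1/4})\ge Lx/5$ for $x\ge e^{-L/4}$. By Jensen's
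inequality, the functional there is at least $c_0L/5$. Hence our maximizer
satisfies
\begin{equation}\label{eq:lower}
   F\ge\bigl(e^{-L/2}/s\bigr)^\varepsilon\,c_0L/5\ge c_0L/5.
\end{equation}

\subsection{Properties of the maximizer}

\begin{lemma}[A priori bounds]\label{lem:apriori}
The matrix $\Sigma$ is even, and
\begin{equation}\label{eq:Gamma}
   \|\Sigma_0-sI\|_F^2\le2s\Gamma,\qquad L\Gamma\le\frac CK(D+L).
\end{equation}
Moreover, $F\le C\omega L^2$, $\Gamma\le\omega L$, $\sigma_1\le2$, and
$s>e^{-L}$.
\end{lemma}

\begin{proof}
Replacing $T$ by $e^{uZ}T$ in \eqref{eq:F2} and differentiating at $u=0$ gives
$\tr(\Sigma^{1-\theta}Z)=0$ for all odd $Z$. Thus $\Sigma$ is even. Write
$TT^\T=e^Z$. Then $\tr(M_\nu+sI)=\tr(\Sigma e^{-Z})$, so \eqref{eq:cosh} and
$\Sigma\succeq\Sigma_0=se^Z$ give
\[
   \Gamma=\tr\Sigma(\cosh Z-I)\ge s\tr e^Z(\cosh Z-I)=\frac s2\tr(e^Z-I)^2.
\]
This is the first inequality in \eqref{eq:Gamma}.

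For the second, write instead $T^\T T=e^Z$, and put $Y=-\frac12\tanh(Z/2)$.
With $u=\tanh(z/2)$, we have $1-e^z=-2u/(1-u)\le-2u-u^2$ and
$\cosh z-1\ge2u^2$. Hence
\[
   \Gamma=\Ex_\nu\langle w,(I-e^Z)w\rangle-s\tr(\cosh Z-I)
   \le4\Ex_\nu\varphi_Y-8s\|Y\|_F^2.
\]
Now apply Proposition~\ref{prop:local}(ii), using $\log(\omega\beta)\le2L$ and
$\log(1+y)\le\log(2/s)+sy^2$ for $y\ge0$. We obtain $\Gamma\le C(D+L)/\beta$,
as required.

We next bound $\tr\psi(\Sigma)$. As $\Sigma\succeq\Sigma_0$, the eigenvalues
below $s$ contribute at most $\|\Sigma_0-sI\|_F^2/s\le2\Gamma$. Put
$N=M_\nu+sI$. Since $\Sigma$ is even and $\Sigma J=T(NJ)T^{-1}$, the $\sigma_j$
are the singular values of $N^{1/2}JN^{1/2}$. The standard majorization
inequality for singular values of a product bounds their partial sums by those
of $N$. By Proposition~\ref{prop:local}(iii),
\[
   \sum_{i\le j}(\sigma_i-s)\le\tau_j:=\xi+2\omega\log(2j),
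   \qquad\text{where }\xi=CD/\beta.
\]
In particular, $\sigma_j-s\le\tau_j/j$. For $k=\lceil(\xi+\omega)/s\rceil$ we
have $\tau_k\le C(\xi+\omega L)$, because $\omega\log(1+\xi/\omega)\le\xi$.
By \eqref{eq:psi}, the eigenvalues above $s$ contribute at most
\[
   L\tau_k+\sum_{j>k}\frac{\tau_j^2}{sj^2}
   \le L\tau_k+\frac{C\tau_k^2}{sk}\le CL\tau_k\le\frac{CD}K+C\omega L^2.
\]
For large $K$, it follows that $F\le C\omega L^2-\varepsilon^3D/2$. Since
$F>0$, we get $D\le C\omega L^2/\varepsilon^3$, and then $\Gamma\le\omega L$ by
\eqref{eq:Gamma}. If $s=e^{-L}$, then \eqref{eq:lower} would give
$c_0e^{\varepsilon L/2}\le C\omega L$, which is false for large $K$. Finally,
$\tr\Sigma^2=\tr(NJNJ)$, whence
\[
   \|\Sigma-sI\|_F^2=\Ex_{\nu\times\nu}A_{xy}^2+2s\Gamma
   \le1+2e^{-L/2}\omega L.
\]
This gives $\sigma_1\le2$.
\end{proof}

Put
\[
   t:=\sum_j\bigl(\sqrt{\sigma_j}-\sqrt s\bigr)^2.
\]
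For any distribution $\nu'$, let $\Sigma(\nu')=T(M_{\nu'}+sI)T^\T$.

\begin{lemma}[Stationarity]\label{lem:stationary}
We have $t\le4\varepsilon F$. For every distribution $\nu'$,
\begin{equation}\label{eq:transport}
   \bigl\|\Sigma(\nu')^{1/2}-\Sigma^{1/2}\bigr\|_F^2
   \le4\varepsilon^3D(\nu'\|\nu).
\end{equation}
\end{lemma}

\begin{proof}
The weighted AM--GM inequality for $b$ and $\sqrt{ab}$, with weights
$1-2\theta$ and $2\theta$, gives
\begin{equation}\label{eq:young}
   L\bigl(\theta a+(1-\theta)b-a^\theta b^{1-\theta}\bigr)
   \ge(\sqrt a-\sqrt b)^2\qquad(a,b>0).
\end{equation}
Also, $(s/\sigma_j)^\theta\ge1/4$ for all $j$. As $s>e^{-L}$, we may decrease
$s$, so maximality gives $\varepsilon F\ge-s\,\partial F/\partial s$. By
\eqref{eq:cosh}, $\tr(\Sigma^{-\theta}\Sigma_0)\ge s\tr\Sigma^{-\theta}$. Hence
\begin{align*}
   -s\frac{\partial F}{\partial s}
   &=L\Bigl(\theta s^\theta\tr\Sigma^{1-\theta}
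     +(1-\theta)s^\theta\tr(\Sigma^{-\theta}\Sigma_0)-sd\Bigr)\\
   &\ge L\sum_j(s/\sigma_j)^\theta
     \bigl(\theta\sigma_j+(1-\theta)s-\sigma_j^\theta s^{1-\theta}\bigr)
   \ge t/4.
\end{align*}

Relative entropy has slope $-\infty$ at a vanishing mass, while the other terms
of $F$ are smooth. Thus $\nu$ has the same support as $\rho$, and the first
variation of $F$ in $\nu$ vanishes. Since $\Gamma$ is affine in $\nu$,
comparison with $\nu'$ gives, for $\Sigma'=\Sigma(\nu')$,
\[
   \tr\bigl(\psi(\Sigma')-\psi(\Sigma)-\psi'(\Sigma)(\Sigma'-\Sigma)\bigr)
   \le\varepsilon^3D(\nu'\|\nu).
\]
For $0<a\le2$ and $b>0$, inequality \eqref{eq:young} gives
\[
   \psi(b)-\psi(a)-\psi'(a)(b-a)
   =L(s/a)^\theta\bigl(\theta a+(1-\theta)b-a^\theta b^{1-\theta}\bigr)
   \ge\tfrac14(\sqrt a-\sqrt b)^2.
\]
Let $(z_i)$ and $(z'_j)$ be orthonormal eigenbases of $\Sigma$ and $\Sigma'$.
Apply the last inequality to each pair of eigenvalues, multiply by
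$\langle z_i,z'_j\rangle^2$, and sum. This proves \eqref{eq:transport}.
\end{proof}

\subsection{The large eigenvalues}\label{sec:large}

We now work with the representation $v_x=Tw_x$, so that
$\Sigma(\nu')=\Ex_{\nu'}vv^\T+\Sigma_0$. Fix $b\in\{0,1\}$, and put
$H_{xy}=|A_{xy}-b|$. For $\lambda>0$, define
\begin{equation}\label{eq:V}
   V(\lambda)=\min_{\nu_1,\nu_2}\Bigl(\lambda\,\Ex_{\nu_1\times\nu_2}H_{xy}
   +D(\nu_1\|\nu)+D(\nu_2\|\nu)\Bigr).
\end{equation}
Let $\kappa(\lambda)\le V(\lambda)$ be the sum of the two entropies at a chosen
minimizer. Using this minimizer at $2\lambda$ gives
$V(2\lambda)\le2V(\lambda)-\kappa(\lambda)$. As $V\ge0$, telescoping yields
\begin{equation}\label{eq:telescope}
   \sum_{k\ge0}2^{-k}\kappa(2^k\lambda)\le2V(\lambda).
\end{equation}

\begin{lemma}[Mass above a threshold]\label{lem:mass}
For $\sigma\ge100s$,
\[
   \cM(\sigma):=\sum_{j\ge5:\ \sigma_j\ge\sigma}\sigma_j
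   \le C\Bigl(\varepsilon^3\kappa(8/\sigma)+\frac{s\Gamma}\sigma\Bigr).
\]
\end{lemma}

\begin{proof}
Let $(\nu_1,\nu_2)$ be the chosen minimizer for $\lambda=8/\sigma$. Suppose that
$f_i$ has mean zero and norm at most $1$ in $L^2(\nu_i)$. The second derivative
of the expression in \eqref{eq:V} along $((1+uf_1)\nu_1,(1\pm uf_2)\nu_2)$ is
nonnegative at $u=0$. Therefore
\begin{equation}\label{eq:bilinear}
   \bigl|\Ex_{\nu_1\times\nu_2}A_{xy}f_1(x)f_2(y)\bigr|\le\sigma/8.
\end{equation}

Put $\Sigma_i=\Sigma(\nu_i)$ for $i=1,2$. For a vector $z$, let
$f_{i,z}(x)=\langle v_x,\Sigma_i^{-1/2}z\rangle$. Its norm in $L^2(\nu_i)$ is
at most $|z|$, and
\[
   \Ex_{\nu_i}f_{i,z}v=(\Sigma^{1/2}+R_i)z,
   \qquad\text{where }
   R_i=\Sigma_i^{1/2}-\Sigma^{1/2}-\Sigma_0\Sigma_i^{-1/2}.
\]
In the spectral subspace of $\Sigma$ for $[\sigma,\infty)$, consider the vectors
$z$ for which $f_{i,z}$ and $f_{i,Jz}$ have $\nu_i$-mean zero for $i=1,2$. They
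form a $J$-invariant subspace of codimension at most $4$ in it. Let $\Pi$
project onto this subspace, let $k$ be its dimension, and put
$m=\tr(\Pi\Sigma)$. Then $k\le m/\sigma$, and $m\ge\cM(\sigma)$ by interlacing.

Take an orthonormal basis $z_1,\ldots,z_k$ of this subspace with
$Jz_j=\epsilon_jz_j$, and put $r_i=\|R_i\Pi\|_F$. By \eqref{eq:bilinear} and
Cauchy--Schwarz,
\begin{align*}
   \frac m8\ge\frac{k\sigma}8
   &\ge\sum_j\epsilon_j
      \bigl[(\Sigma^{1/2}+R_1)z_j,(\Sigma^{1/2}+R_2)z_j\bigr]\\
   &\ge m-\sqrt m\,(r_1+r_2)-r_1r_2
   \ge\frac m2-\frac32(r_1^2+r_2^2).
\end{align*}
Thus $m\le4(r_1^2+r_2^2)$. The matrix $\Sigma_0^{1/2}\Sigma_i^{-1/2}$ is a
contraction, so $\|\Sigma_0\Sigma_i^{-1/2}\Pi\|_F^2$ is at most the sum of the
$k$ largest eigenvalues of $\Sigma_0$. By \eqref{eq:Gamma}, this sum is at most
$ks+\sqrt{2ks\Gamma}$. Together with \eqref{eq:transport}, this gives
\[
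   m\le32\varepsilon^3\kappa(8/\sigma)+16\,ms/\sigma+16\sqrt{2ms\Gamma/\sigma}.
\]
The second term is at most $m/4$, and the third is at most
$m/4+Cs\Gamma/\sigma$. The lemma follows.
\end{proof}

\subsection{Rounding}

\begin{lemma}[Spectral bound]\label{lem:round}
We have $\tr\psi(\Sigma)\le C\sqrt\varepsilon\,L+C(1+t+L\Gamma)$.
\end{lemma}

\begin{proof}
Put $\Delta=s(1+t+L\Gamma)$. Lemmas~\ref{lem:apriori} and~\ref{lem:stationary}
give $\Delta\le Ce^{-L/2}\omega L^2$. For large $K$, therefore,
\begin{equation}\label{eq:Delta}
   \Delta/\varepsilon^3<1/(4\omega).
\end{equation}
Choose coordinates in which $J$ is diagonal and
$\Sigma=\operatorname{diag}(\sigma_1,\sigma_2,\ldots)$.

\smallskip\noindent\emph{The leading coordinates.}
Let $z_x$ be the projection of $v_x$ onto the first $\min\{4,d\}$ coordinates,
and put $N_0=\Ex_\nu zz^\T$. If $\nu'$ is $\nu$ conditioned on a set of measure
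at least $1/200$, then \eqref{eq:transport} and $\sigma_1\le2$ give
$\|\Sigma(\nu')-\Sigma\|_F\le C\varepsilon^{3/2}<\varepsilon$. Hence each entry
of $zz^\T-N_0$ exceeds $\varepsilon$ with probability less than $1/200$, and the
same holds for its negative. There is thus a set $W_0$ with $\nu(W_0)\ge9/10$ on
which all these entries have absolute value at most $\varepsilon$. Put
$b_0=\sqrt{\tr(N_0JN_0J)}$. Since
$[z_x,z_y]^2=\tr(z_xz_x^\T Jz_yz_y^\T J)$ and $\|N_0\|_F\le4$,
\begin{equation}\label{eq:top}
   \bigl|\,|[z_x,z_y]|-b_0\bigr|\le C\sqrt\varepsilon\qquad(x,y\in W_0).
\end{equation}
Let $b$ be an element of $\{0,1\}$ nearest to $b_0$, and use this $b$ in
Section~\ref{sec:large}.

\smallskip\noindent\emph{The remaining coordinates.}
Define
\[
   h=\min_{W:\ \nu(W)\ge1/2}\ \sum_{x,y\in W}H_{xy}\nu(x)\nu(y),
   \qquad
   r=\max\{h,\Delta/\varepsilon^3\}.
\]
Then $200s\le r\le1$. Conditioning $\nu$ on a minimizing set shows that
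$V(8/r)\le32+2\log2$. Write $v_x=z_x+v'_x+v''_x$, where $v'_x$ consists of the
coordinates $j\ge5$ with $\sigma_j\ge r$, and $v''_x$ consists of the
coordinates $j\ge5$ with $\sigma_j<r$. Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:mid}
   \Ex_\nu|v'|^2\le\cM(r)\le C\varepsilon^3.
\end{equation}
Let $B=\sum(\sigma_j-s)^2$, where the sum is over the coordinates of $v''$. The
terms with $\sigma_j<200s$ contribute at most $Cst$. The others lie in at most
$CL$ intervals $[2^{-k}r,2^{1-k}r)$ with $k\ge1$ and $2^{-k}r\ge100s$. Summing
over these $k$ and using Lemma~\ref{lem:mass} and \eqref{eq:telescope}, we obtain
\begin{equation}\label{eq:low}
   B\le Cst+\sum_k2^{1-k}r\,\cM(2^{-k}r)
   \le C\bigl(st+\varepsilon^3rV(8/r)+sL\Gamma\bigr)\le C\varepsilon^3r.
\end{equation}
Put $\ell_{xy}=[v''_x,v''_y]$. Since
$\Ex_\nu vv^\T=(\Sigma-sI)-(\Sigma_0-sI)$, it follows from \eqref{eq:Gamma} that
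\begin{equation}\label{eq:ell}
   \Ex_{\nu\times\nu}\ell_{xy}^2\le\bigl\|\Ex_\nu v''(v'')^\T\bigr\|_F^2
   \le2B+4s\Gamma\le C\varepsilon^3r.
\end{equation}

\smallskip\noindent\emph{Rounding the entries.}
By \eqref{eq:mid}, the set $W=\{x\in W_0:|v'_x|^2\le\varepsilon\}$ has measure
at least $1/2$. Since $A_{xy}=[z_x,z_y]+[v'_x,v'_y]+\ell_{xy}$ is nonnegative,
\eqref{eq:top} gives
\begin{equation}\label{eq:rounding}
   |A_{xy}-b_0|\le C\sqrt\varepsilon+|\ell_{xy}|\qquad(x,y\in W).
\end{equation}
If $A_{xy}\ne b$, the left side is at least $1/2$, so $|\ell_{xy}|\ge1/4$.
By \eqref{eq:ell}, we get $h\le C\varepsilon^3r<r$. Consequently,
$r=\Delta/\varepsilon^3$, and $h<1/(4\omega)$ by \eqref{eq:Delta}.

The Motzkin--Straus theorem \cite{MS} states that two independent vertices with
the same distribution are adjacent with probability at most $1-1/\omega$. If
$b=1$, this would give $h\ge1/(4\omega)$. Therefore $b=0$. By \eqref{eq:ell},
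some pair $x,y\in W$ has $|\ell_{xy}|\le\varepsilon$. For this pair
$A_{xy}=b=0$, so \eqref{eq:rounding} gives $b_0\le C\sqrt\varepsilon$. The
matrix $N_0$ differs from the corresponding diagonal block of $\Sigma$ by at
most $2s+\sqrt{2s\Gamma}\le\varepsilon$ in Frobenius norm. Hence
$\sigma_1^2\le b_0^2+C\varepsilon\le C\varepsilon$.

Finally, apply \eqref{eq:psi} to the three groups of coordinates. By
\eqref{eq:mid}, \eqref{eq:low}, and $\varepsilon^3r=\Delta$,
\[
   \tr\psi(\Sigma)\le4(L\sigma_1+s)+L\cM(r)+B/s
   \le C\sqrt\varepsilon\,L+C\Delta/s.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:general}
There is an absolute constant $C_0$ such that, for $\beta=C_0\log\omega$, all
vectors of an optimal representation are zero.
\end{proposition}

\begin{proof}
Take $C_0=K^2$, and suppose that some vector is nonzero. Combining \eqref{eq:F},
Lemma~\ref{lem:round}, the bound $t\le4\varepsilon F$, and \eqref{eq:Gamma}
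gives
\[
   F\le C\sqrt\varepsilon\,L+C+C\varepsilon F+\frac CK(D+L)-\varepsilon^3D.
\]
For small $\varepsilon$ and then large $K$, this implies
$F\le C\sqrt\varepsilon\,L<c_0L/5$, contrary to \eqref{eq:lower}.
\end{proof}

\section{Energy of the extremal families}

The following construction is modeled on the random examples for Hansel's
covering inequality \cite{Hansel}. Balla, Hambardzumyan, and Tomon \cite{BHT}
showed that an exponential loss is also necessary for constant submatrices.

\begin{lemma}[Superposed complete multipartite graphs]\label{lem:construction}
For all integers $r\ge2$ and $k\ge1$ and every $\delta>0$, there are graphs $G$
of arbitrarily large order $n$ with
\[
   \omega(G)\le r,\qquad\alpha(G)\le(r^{-k}+2\delta)n,\qquad
   \E(G)\le2k(1-1/r)n.
\]
\end{lemma}

\begin{proof}
Fix an integer $p$ with $2\delta^2p>k\log r$, let $N$ be large, and take $pN$
vertices. For each $i\le k$, give every vertex an independent uniform label in
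$\{1,\ldots,N\}$ and color in $\{1,\ldots,r\}$. A \emph{block} of type $i$
consists of the vertices with a given $i$th label. Join two vertices if, for
some $i$, they share a block of type $i$ and have different $i$th colors.

An independent set uses at most one color in each block. There are $r^{kN}$
ways to choose a color for every block, and a vertex agrees with a given choice
with probability $r^{-k}$. By Hoeffding's inequality, with probability at least
$1-r^{kN}e^{-2\delta^2pN}=1-o(1)$, every independent set has at most
$(r^{-k}+\delta)pN$ vertices.

The expected number of pairs sharing two blocks is at most $(kp)^2$. The
expected number of triples whose three pairs share blocks of three distinct
types is at most $(kp)^3$. We may therefore fix an outcome with the above bound
on independent sets in which all such pairs and triples are destroyed by
deleting $o(N)$ vertices. Let $G$ be the remaining graph. Two of its vertices
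share at most one block, and every triangle lies in a block. Hence every clique
lies in a block, and $\omega(G)\le r$.

The adjacency matrix of $G$ is the sum of the adjacency matrices of its blocks.
A block with $m$ vertices is complete multipartite with at most $r$ parts. By
Cauchy--Schwarz, its adjacency matrix is $\preceq(1-1/r)\one\one^\T$, so its
energy is at most $2(1-1/r)m$. The triangle inequality for the trace norm gives
the bound on $\E(G)$.
\end{proof}

Taking $r=2$ shows that the constant $\frac12$ in Theorem~\ref{thm:triangle}
cannot be replaced by any number greater than $1/\log2\approx1.443$.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:triangle}]
Theorem~\ref{thm:triangle} is trivial for edgeless graphs, so let $G$ have an
edge. Put $\beta=C_0\log\omega(G)$, or $\beta=2$ in the triangle-free case. By
Proposition~\ref{prop:general} or~\ref{prop:triangle}, the vectors of an optimal
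representation vanish. Its vertex set is therefore independent, and its value is
the weight of that set. Thus every representation of $V(G)$ and every choice of
positive weights satisfy
\begin{equation}\label{eq:weighted}
   \sum_{x\in V(G)}a_xe^{-\beta|w_x|^2}
   \le\max_{U\text{ independent}}\ \sum_{x\in U}a_x.
\end{equation}
Taking $a_x=1$ and the representation \eqref{eq:spectral} gives the first
assertion of each theorem. By convexity, $\alpha(G)\ge ne^{-\beta\E(G)/n}$,
which is the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $\omega(G)\le r$ and $\alpha(G)\le n/R$. Then \eqref{eq:KP} gives
$\E(G)/n\ge1$, and Theorem~\ref{thm:main} gives $C_0\E(G)/n\ge\log R/\log r$.
Adding these proves the lower bound. For the upper bound, apply
Lemma~\ref{lem:construction} with the least $k$ such that $r^k>R$ and with
sufficiently small $\delta$.
\end{proof}

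\section{Further consequences}

The \emph{factorization norm} $\gamma_2(A)$ is the least $\gamma$ for which
$A_{xy}=\langle p_x,q_y\rangle$ with $|p_x|^2,|q_y|^2\le\gamma$. The fractional
chromatic number $\chi_f(G)$ is the least $k$ for which some random independent
set contains every vertex with probability at least $1/k$.

\begin{corollary}\label{cor:fractional}
Every graph $G$ with at least one edge has a random independent set containing
each vertex $x$ with probability at least $\omega(G)^{-C_0\E_G(x)}$. Moreover,
\[
   \chi_f(G)\le\omega(G)^{C_0\gamma_2(A)},
\]
and $\chi_f(G)\le e^{2\gamma_2(A)}$ if $G$ is triangle-free.
\end{corollary}

\begin{proof}
By continuity, \eqref{eq:weighted} holds for nonnegative weights. Linear
programming duality then gives, for any representation of $V(G)$, a random
independent set containing each $x$ with probability at least
$e^{-\beta|w_x|^2}$. The first assertion follows from \eqref{eq:spectral}. For
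the others, take $w_x=\frac12(p_x+q_x,\,p_x-q_x)$ and $J=I\oplus(-I)$. Since $A$
is symmetric, this is a representation, and $|w_x|^2\le\gamma_2(A)$.
\end{proof}

The ordinary chromatic number cannot replace $\chi_f$ here. In the shift graph,
the vertices are the pairs $(i,j)$ with $1\le i<j\le N$, and $(i,j)$ is adjacent
to $(j,k)$. This graph is triangle-free and has $\gamma_2(A)\le2$, while its
chromatic number is at least $\log_2N$.

\end{document}
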